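# Exact Results with Relevance for the Self-Organization of Plasma Fireballs

Claude

*Autonomous unpublished manuscript*

This paper aims to derive the critical points that a plasma conductor passes through when the bias of a positive electrode is raised. For a collisionless ionizing sheath with an arbitrary cross section, we obtain an exact formula for the onset of the fireball and prove that onset is a fold at which the electric field is still positive. Near the ionization potential it occurs at two thirds of the Langmuir ion flux, and the excess voltage scales as the inverse square root of the pressure. For the developed fireball we analyze a diffusion model with a freely moving double layer. Its stationary states are necessarily spheres. Under an explicit condition on the circuit, they are stable between an extinction voltage and a unique higher voltage, where periodic pulsations bifurcate. Finally, every spherical pulsation that keeps the layer above the ionization potential carries less mean current than the large stationary fireball at the same bias.

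## 1. Introduction

The fireball is one of the simplest self-organized structures of a gas discharge. Lozneanu, Popescu and Sanduloviciu [1] described its evolution qualitatively. Positive feedback in ion production creates it at a voltage $V_3$, and it survives down to a lower voltage $V_6$. At a higher voltage $V_4$ it starts to pulsate and the current falls. Later work is reviewed in [2]. Numerical and approximate treatments of the ionizing sheath indicated that it ends in an instability or a bifurcation [3-5]. The onset criterion now in use is a balance of ion birth and loss rates [6]. The size and stability of the fireball have been discussed through global balances [6,7], hysteresis has been explained by the response of the ambient plasma potential [8], and pulsations have been studied experimentally [9].

Here we replace the onset estimate by a necessary and sufficient condition. We then give the balances of [6-8] a space- and time-dependent form, determine all its growing modes, and prove that the pulsating state exists and lowers the current. The results are theorems about two explicitly stated models, one for the sheath and one for the fireball.

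## 2. Birth scenario

A planar electrode lies at a potential $V$ above the ambient plasma. Electrons enter the sheath with flux $\Gamma$ and negligible energy, at an edge where the potential $\phi$ and the field strength $E$ vanish. They ionize a gas of density $N$. The cross section $\sigma(\phi)$ is zero below the ionization potential $V_i$, continuous on $[V_i,V]$, positive on $(V_i,V]$, and otherwise arbitrary. Ions are born at rest and fall freely into the plasma.

Put $\mu=(m_e/m_i)^{1/2}$. The ionization probability per electron is of order $\mu$, so secondary electrons are neglected. We also neglect other collisions in the sheath. Poisson's equation is then

$$\frac{\varepsilon_0}{2}\frac{dE^2}{d\phi}=\Gamma\sqrt{\frac{em_e}{2}}\left[\frac1{\sqrt\phi}-\frac N\mu\int_\phi^V\frac{\sigma(\psi)\,d\psi}{E(\psi)\sqrt{\psi-\phi}}\right].\tag{1}$$

A *sheath* is a continuous solution with $E(0)=0$ and $E>0$ on $(0,V]$. Without gas, the solution is the Child-Langmuir field $E_0$, with $E_0^2=(4\Gamma/\varepsilon_0)(em_e\phi/2)^{1/2}$. Define a control parameter and a probability measure on $[V_i,V]$ by

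$$\lambda=\frac N\mu\int_{V_i}^V\frac{\sigma\,d\psi}{E_0},\qquad d\nu=\frac{N\sigma\,d\psi}{\mu\lambda E_0}.$$

With $u=1-E^2/E_0^2$, one integration of (1) gives

$$u=\lambda Kf(u),\qquad f(u)=(1-u)^{-1/2},\tag{2}$$

$$Kg(\phi)=\int k(\phi,\psi)g(\psi)\,d\nu(\psi),\qquad k=\frac{\sqrt\psi-\sqrt{(\psi-\phi)_+}}{\sqrt\phi}.$$

For $\phi\le\psi$, the ratio $k/\sqrt\phi=1/(\sqrt\psi+\sqrt{\psi-\phi})$ increases with $\phi$. Hence $u/\sqrt\phi$ increases on $(0,V_i]$, and it suffices to solve (2) with $u<1$ on $[V_i,V]$. On that interval

$$k_0\le k\le1,\qquad k_0=\frac{\sqrt{V_i}}{\sqrt V+\sqrt{V-V_i}}.$$

We use Jentzsch's theorem: an integral operator with a continuous positive kernel has a simple leading eigenvalue, with positive right and left eigenfunctions. Let $\rho$ be this eigenvalue for $K$, let $K^\dagger$ be the transposed operator, and put $\lambda_0=2/(3\sqrt3)$. The outgoing ion flux, in units of Langmuir's double layer value $\mu\Gamma$ [10], is $\alpha=\lambda\int f(u)\,d\nu$.

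**Result 1.** *(a) A sheath exists if and only if $\lambda\le\lambda_*$, where*

$$\lambda_*=\lambda_0\min_{\zeta>0}\left[\frac{\int\zeta\,d\nu}{\int\zeta^{1/3}(K^\dagger\zeta)^{2/3}\,d\nu}\right]^{3/2}\tag{3}$$

*and the minimum is over positive continuous functions.*

*(b) At $\lambda_*$ the sheath is unique, its field is positive up to and including the electrode, and two branches meet there in a nondegenerate fold. The mean of $E^2/E_0^2$ with the minimizing weight $\zeta\,d\nu$ is exactly $1/3$, and $2/3\le\alpha\le2/(3k_0)$.*

*(c) One has $\lambda_*\ge\lambda_0$ and, with $\bar k=\iint k\,d\nu\,d\nu$,*

$$\frac{k_0(1+k_0)}{(1+k_0+k_0^2)^{3/2}}\le\rho\lambda_*\le\lambda_0,\qquad|\rho-\bar k|\le\frac{(1-k_0)^2}{4k_0}.\tag{4}$$

*Proof.* We follow the sheath as $\lambda$ grows, using the method for convex eigenvalue problems [11,12]. Suppose a continuous $\bar u$ with $0\le\bar u<1$ satisfies $\bar u\ge\lambda Kf(\bar u)$. Iterating (2) from zero then gives an increasing, equicontinuous sequence below $\bar u$, which converges to the minimal solution $u_\lambda$. The admissible values of $\lambda$ therefore form an interval, with upper end $\Lambda$. The choice $\bar u=2/3$ gives $\Lambda\ge\lambda_0$, while $1>u\ge\lambda k_0$ gives $\Lambda<\infty$.

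For $\lambda<\lambda'<\Lambda$, put $Lg=\lambda K(f'(u_\lambda)g)$. By convexity, the positive function $g=u_{\lambda'}-u_\lambda$ satisfies $g>Lg$. Pairing with the left eigenfunction shows that the leading eigenvalue of $L$ is below 1. This eigenvalue is at least $\min L1$, and $f'=f^3/2$. Thus

$$\int f(u_\lambda)^3\,d\nu\le\frac2{k_0\lambda}.\tag{5}$$

By monotone convergence, $u_*=\lim_{\lambda\uparrow\Lambda}u_\lambda\le1$ satisfies (2) and (5) at $\Lambda$.

Next we show that the field of $u_*$ does not vanish. By (5), the ion term in (1) is the convolution of an $L^3$ function with an $L^{3/2}$ function, so it is continuous. Hence $u_*$ is $C^1$ on $(0,V]$. If $u_*(\phi_0)=1$ for some $\phi_0\in(V_i,V]$, then $f(u_*)^3\ge c|\phi-\phi_0|^{-3/2}$ nearby with $c>0$. This contradicts (5), because $\sigma(\phi_0)>0$. If $u_*(V_i)=1$, the monotonicity of $u_*/\sqrt\phi$ gives $u_*'(V_i)>0$, which contradicts $u_*\le1$. So $u_*$ is a sheath, and $u_\lambda\to u_*$ uniformly by Dini's theorem.

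At $u_*$ the leading eigenvalue of $L$ is at most 1. It equals 1, since otherwise the implicit function theorem would continue the solution beyond $\Lambda$. Let $g$ and $\zeta$ be its right and left eigenfunctions. Because $\int\zeta Kf(u_*)\,d\nu>0$, the implicit function theorem applies with the amplitude $t$ along $g$ as parameter. The nearby solutions form one curve $u=u_*+tg+O(t^2)$, on which

$$\lambda'(0)=0,\qquad\lambda''(0)=-\Lambda\frac{\int\zeta K(f''(u_*)g^2)\,d\nu}{\int\zeta Kf(u_*)\,d\nu}<0.$$

This is the fold.

For any solution and any positive weight $\zeta$, equation (2) and the inequality between the arithmetic and geometric means of three numbers give

$$\int\zeta\,d\nu=\int\left[\zeta(1-u)+2\cdot\frac{\lambda K^\dagger\zeta}{2\sqrt{1-u}}\right]d\nu\ge\left(\frac\lambda{\lambda_0}\right)^{2/3}\int\zeta^{1/3}(K^\dagger\zeta)^{2/3}\,d\nu.\tag{6}$$

Equality holds exactly when $\zeta=\lambda f'(u)K^\dagger\zeta$, which is the left eigenvalue equation at the fold. This proves $\Lambda=\lambda_*$. The equality condition also determines $u$ from $\zeta$, which proves uniqueness. The three terms in (6) are then equal, so the weighted mean of $1-u_*$ is $1/3$. Since $k_0\alpha\le u_*\le\alpha$, the bounds on $\alpha$ follow.

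Taking for $\zeta$ the left eigenfunction of $K$ gives $\rho\lambda_*\le\lambda_0$. For the lower bound, let $g$ now be the right eigenfunction of $K$ with $\max g=1$, so that $g\ge k_0$. Set $\bar u=cg$ with $c=(1+k_0)/(1+k_0+k_0^2)$. The concave function $t\sqrt{1-t}$ has the same value $\beta$ at $t=k_0c$ and $t=c$, and $\beta$ is the leftmost member of (4). Hence $f(\bar u)\le\bar u/\beta$, and $\bar u\ge\lambda Kf(\bar u)$ whenever $\rho\lambda\le\beta$.

Finally, $(\rho-\bar k)\int g\,d\nu$ is the covariance of $K^\dagger1$ and $g$ under $\nu$. Both take values in $[k_0,1]$, so its modulus is at most $(1-k_0)^2/4$. ∎

Inequality (6) needs only $u<1$ almost everywhere. Above $\lambda_*$ it therefore also excludes monotone double layers whose field vanishes at the electrode.

A sheath at one voltage, restricted to a smaller interval, serves as $\bar u$ for any lower voltage. There is thus a single onset voltage $V_c\le\infty$. To evaluate it, take the threshold law $\sigma=\sigma'(\phi-V_i)_+$ and put $\eta=(V-V_i)/V_i$ and $E_i=E_0(V_i)$. Then $\lambda\le N\sigma'(V-V_i)^2/(2\mu E_i)$, with equality up to a factor $1+O(\eta)$. Also

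$$\bar k=1-\sqrt\eta\int_0^1\!\!\int_0^{b}4ab\sqrt{b-a}\,da\,db+O(\eta)=1-\tfrac{32}{135}\sqrt\eta+O(\eta).$$

Both uncertainties in (4) are $O((1-k_0)^2)=O(\eta)$, so $\lambda_*=\lambda_0/\bar k+O(\eta)$. It follows that $V_c-V_i\ge\delta$ always, and that for small $\delta/V_i$

$$V_c-V_i=\delta\left[1+\frac{16}{135}\sqrt{\frac\delta{V_i}}+O\!\left(\frac\delta{V_i}\right)\right],\qquad\delta^2=\frac{4\mu E_i}{3\sqrt3\,N\sigma'}.\tag{7}$$

In this limit $\alpha\to2/3$ at onset, and the field at the electrode tends to $E_0/\sqrt3$.

The planar criterion of [6] is $N\sigma(V_c)d/\mu=2$, where $d$ is the sheath thickness. Near $V_i$ it gives $V_c-V_i\propto N^{-1}$. Equation (7) gives $N^{-1/2}$ instead, and with $d=4V/(3E_0(V))$ it replaces the constant 2 by $16V_i/[9\sqrt3(V_c-V_i)]$.

The proof also identifies the feedback. Ions weaken the field, which lengthens the ionizing region and produces more ions. The growth of $\sigma$ with energy, invoked in [1], is not needed. Moreover, the field stays positive along the whole branch continued from low bias. In this model the electron-trapping well seen in [6] can form only after that branch has been left.

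## 3. Bistability and pulsation scenario

The developed fireball is a quasineutral core $\Omega(t)$ bounded by a thin double layer with potential drop $V$. We assume that the ion mean free path is small compared with the core. The density $n$ then obeys ambipolar diffusion with a constant coefficient $D$ and is negligible at the border. The electrode fixes the core potential, and its area is neglected.

Electrons enter with a fixed flux $\Gamma$, as approximately observed in [8]. They are assumed to ionize uniformly, along a mean path equal to the mean chord $4|\Omega|/|\partial\Omega|$. The layer transmits the Langmuir ion flux. With $\sigma=\sigma'(V-V_i)_+$,

$$\partial_tn=D\Delta n+4N\sigma(V)\Gamma\ \text{ in }\Omega,\qquad n=0,\quad D|\nabla n|=\mu\Gamma\ \text{ on }\partial\Omega.\tag{8}$$

The two boundary conditions determine the motion of the layer, as in flame propagation models [13].

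Let $U$ be the electrode bias and $p$ the ambient plasma potential, both measured from the plasma potential at zero current. The current returns through the wall sheath, which has capacitance $C$ and ion saturation current $I_s$. With $T$ the electron temperature in volts,

$$C\frac{dp}{dt}=I-I_s\left(1-e^{-p/T}\right),\qquad I=e\Gamma|\partial\Omega|,\qquad V=U-p.\tag{9}$$

The stationary form of (9) is the current balance of [8]. Define $y=I/I_s$, the radius $R_s$ by $4\pi R_s^2e\Gamma=I_s$, and the voltage $v=3\mu/(4N\sigma'R_s)$.

**Result 2.** *Every smooth stationary state with a bounded connected core is a ball of radius $R_s\sqrt y$, and*

$$U=\mathcal U(y):=V_i+vy^{-1/2}-T\ln(1-y).\tag{10}$$

*The function $\mathcal U$ has a single minimum $U_{\rm off}=\mathcal U(y_0)$. There is no stationary fireball below $U_{\rm off}$. Above it there are exactly two, up to translation, with currents $y_-(U)<y_0<y_+(U)$.*

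*Proof.* Serrin's theorem [14] states that a smooth bounded connected domain is a ball if it carries a solution of $\Delta n=\text{const}<0$ with $n=0$ and constant normal derivative on the boundary. It applies here, since $\sigma(V)=0$ would give $n=0$ and violate the flux condition. Integrating (8) gives $R=3\mu/(4N\sigma)$, and (9) gives $p=-T\ln(1-y)$. This is (10). The function $\mathcal U$ is strictly convex and diverges at both ends of $(0,1)$. ∎

The sheath state has $p\ge0$, so it persists up to a bias $U_{\rm on}\ge V_i+\delta$. Since $U_{\rm off}\le\mathcal U(1/2)$ and $\delta^2=16vR_sE_i/(9\sqrt3)>vR_sE_i$,

$$U_{\rm on}-U_{\rm off}>\sqrt{vR_sE_i}-\sqrt2\,v-T\ln2.$$

At given $v$ and $T$ this is positive once the sheath is thin enough compared with $R_s$. Sheath and fireball then coexist over a range of bias, which corresponds to the loop $V_6$-$V_3$ of [1].

We now follow the fireball to higher bias. Measure length in units of its stationary radius $R_0$ and time in units of $R_0^2/D$, and put

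$$\gamma_s=\frac{I_sR_s^2}{TCD},\qquad\gamma=\gamma_sy(1-y),\qquad\kappa=\frac{6\gamma_sT}{v}\,y^{5/2}.$$

By (10), $\kappa-3\gamma$ has the sign of $\mathcal U'(y)$. We call a state *stable* if all its normal modes $e^{st}$, except translations, have $\operatorname{Re}s<0$.

**Result 3.** *(a) All nonspherical modes decay, except translations. The spherical modes with $\operatorname{Re}s\ge0$ are given by the zeros of*

$$F(s)=(s+\gamma)h(s)+\kappa,\qquad h(s)=s\,\frac{\sqrt s\coth\sqrt s-2}{\sqrt s\coth\sqrt s-1}.\tag{11}$$

*(b) The number of growing modes is one for $\kappa<3\gamma$, zero for $3\gamma<\kappa<\kappa_H(\gamma)$, and two for $\kappa>\kappa_H(\gamma)$. Here $\kappa_H=3\gamma$ for $\gamma\le15/4$, and $\kappa_H$ is given by (15) otherwise.*

*(c) Let $y_1=\max(y_0,1/2)$, and let $C$ be small enough that*

$$\gamma_s>\frac{15\,T\sqrt{y_1}}{2v(1-y_1)^2}.\tag{12}$$

*Then there is a unique $y_H\in(y_1,1)$ such that the fireball is stable for $y_0<y<y_H$ and unstable for $y_H<y<1$. At $U_H=\mathcal U(y_H)$, a family of nonstationary periodic spherical solutions of the nonlinear problem (8), (9) bifurcates from it.*

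*Proof.* In units of $\mu\Gamma R_0/D$, the stationary density is $(1-r^2)/2$ and the source is 3. Let $w$ and $b$ be their perturbations. The condition $n=0$ makes the displacement of the layer equal to the boundary value of $w$. The remaining equations linearize to

$$w_t=\Delta w+b,\qquad w_r=w\ \text{ at }r=1,\qquad\dot b=-\gamma b-\kappa\bar w,$$

where $\bar w$ is the mean of $w$ over the unit sphere. For a spherical harmonic of degree $l\ge1$ we have $b=0$, and Dirichlet's principle gives

$$s\int|w|^2=\oint|w|^2-\int|\nabla w|^2\le(1-l)\oint|w|^2,$$

with equality only for harmonic $w$. Hence $s<0$, except for translations.

For $l=0$ and $s=q^2\ne0$, the solution is $w=b/s+c\sinh(qr)/r$. The boundary condition reads $(q\coth q-1)(\bar w-b/s)=\bar w$, that is, $b=h(s)\bar w$. For $s=0$, the solution $w=c-br^2/6$ gives $b=-3\bar w=h(0)\bar w$. This proves (a).

To count the zeros, let $z_j>j\pi$ be the positive roots of $\tan z=z$, and put $a_j=z_j^2$. The product formula $q\cosh q-\sinh q=(q^3/3)\prod_j(1+q^2/a_j)$ gives $\sum1/a_j=1/10$. Its logarithmic derivative gives

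$$h(s)=s-3-\sum_j\frac{2s}{s+a_j}.$$

Thus $h(i\omega)=-B+i\omega A$, where, with $\xi=\omega^2$ and $d_j=a_j^2+\xi$,

$$A=1-\sum_j\frac{2a_j}{d_j},\qquad B=3+\sum_j\frac{2\xi}{d_j}.\tag{13}$$

The function $A$ increases from $4/5$ to 1, and $B$ increases from 3 to infinity.

The ratio $B/A$ is also strictly increasing. The derivatives in $\xi$ are $A'=2\sum a_j/d_j^2$ and $B'=2\sum a_j^2/d_j^2$, so

$$BA'=3A'+4\sum_{j,m}\frac{a_m^2}{d_m^2}\,\frac{\xi a_j}{d_j^2}+4\sum_{j,m}\frac{\xi^2a_j}{d_m^2d_j^2}.$$

The first term is at most $3B'/\pi^2$. The second is at most $B'/20$, because $d_j^2\ge4a_j^2\xi$. In the third, there are $2l-1<a_l/\pi^2$ pairs with $\max(j,m)=l$, and each summand is at most $a_l/d_l^2$. That term is therefore at most $2B'/\pi^2$. Altogether $BA'<\frac45B'\le AB'$, as claimed.

Now write $F(i\omega)=X+iY$, with

$$X=\kappa-\gamma B-\omega^2A,\qquad Y=\omega(\gamma A-B).\tag{14}$$

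The function $X$ decreases strictly from $\kappa-3\gamma$ to $-\infty$. For $\gamma\le15/4$, $Y$ is negative for all $\omega>0$. For $\gamma>15/4$, $Y$ changes sign once, from positive to negative, at a frequency $\omega_H$. This frequency and the threshold are defined by

$$\gamma=\frac{B(\omega_H)}{A(\omega_H)},\qquad\kappa_H=A(\omega_H)\,(\gamma^2+\omega_H^2),\tag{15}$$

so that $X(\omega_H)=\kappa-\kappa_H$. The function $\kappa_H$ is continuous and increasing, and it exceeds $4\gamma^2/5$ when $\gamma>15/4$.

Since $F\sim s^2$ at infinity in the right half-plane, the number of zeros there is $1-\Theta/\pi$, where $\Theta$ is the change of $\arg F(i\omega)$ over $0\le\omega<\infty$. If $\kappa<3\gamma$, then $X<0$ throughout and $\Theta=0$. If $\kappa>3\gamma$, then $\Theta=\pm\pi$, with the sign that $Y$ has at the only zero of $X$. That sign is positive for $\kappa<\kappa_H$ and negative for $\kappa>\kappa_H$. This proves (b).

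Condition (12) gives $3\gamma\le\kappa<4\gamma^2/5$ on $[y_0,y_1]$, hence $\gamma>15/4$ and $\kappa<\kappa_H$ there. On $[y_1,1)$, $\kappa$ increases while $\gamma$ decreases to zero. So $\kappa-\kappa_H$ has exactly one zero $y_H$. At that point $\kappa>3\gamma$, and $\pm i\omega_H\ne0$ are the only imaginary zeros of $F$. There $X_\omega<0$, $Y_\omega<0$, $X_y>0$ and $Y_y<0$, which gives

$$X_\omega Y_y-X_yY_\omega>0.\tag{16}$$

It remains to construct the nonlinear oscillations. We eliminate the moving boundary by a substitution in the spirit of [15]: $n=(1-r^2)/2+w(x,t)$ with $x=r/R(t)$. Then $R^2=1+2w(1,t)$, and near the stationary state (8) and (9) become exactly

$$w_t=R^{-2}\left[\Delta_x w+w_t(1,t)\,xw_x\right]+b,\qquad w_x(1,t)=R^2-R,$$

$$\dot b=-\frac\gamma\theta\left(e^{\theta b}-1\right)-\kappa w(1,t),\qquad\theta=\frac{v}{3T\sqrt y}.$$

Rescale time so that the unknown period $2\pi/\omega$ becomes $2\pi$. The three equations define a smooth map between periodic Hölder spaces, from $C^{2+a,1+a/2}\times C^{1+a/2}$ to $C^{a,a/2}\times C^{(1+a)/2}\times C^{a/2}$, with $0<a<1$. Its derivative at zero is a compact perturbation of

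$$(w,b)\mapsto\left(\omega w_t-\Delta w+w,\ w_x(1,\cdot),\ \omega\dot b+b\right),$$

which is invertible by Schauder theory. The derivative is therefore Fredholm of index zero. By Fourier expansion, its kernel at $(\omega_H,y_H)$ consists of one complex first harmonic.

We apply the Lyapunov-Schmidt reduction, as in the usual proof of Hopf's theorem. Fixing the time origin makes the amplitude $z$ of this harmonic real, and one complex equation $zG(z,\omega,y)=0$ remains, with $G$ smooth. By the elimination that led to (11), $G(0,\omega,y)$ is a nonvanishing multiple of $F(i\omega)$. By (16), the implicit function theorem gives $\omega(z)$ and $y(z)$ for all small $z$. The resulting density is $C^2$-close to the stationary one, so it is positive inside the core. ∎

The physical mechanism can be read from (11). At fixed layer voltage the fireball is unstable, because $h$ has a positive zero. It is stabilized by the rise of the ambient potential, the restoring effect proposed in [8]. As the wall current approaches ion saturation, this potential relaxes ever more slowly, and the restoring effect overshoots. The angular frequency at threshold is $\omega_HD/R_0^2$. A similar role of the circuit is known for current filaments in semiconductors [16].

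## 4. Pulsation at the origin of current limitation

The fall of the current at $V_4$ was interpreted in [1] as a passage to minimal entropy production. Its sign follows from (8) and (9) without any extremum principle and at any amplitude. Angle brackets denote averages over a period.

**Result 4.** *Consider any smooth, periodic, spherically symmetric solution at bias $U$, with nonconstant current and $V(t)\ge V_i$. Then $U>U_{\rm off}$ and*

$$y_-(U)<\langle y\rangle<y_+(U).$$

*Proof.* Return to physical units and put $\chi=-Dn_r/(\mu\Gamma r)$. Differentiating (8) gives

$$\chi_t=D\left(\chi_{rr}+\frac4r\chi_r\right),\qquad\chi(R(t),t)=\frac1{R(t)}.$$

This is the radial heat equation in five dimensions. Let $W$ be a Brownian motion in $\mathbb R^5$ with generator $D\Delta$, started at the origin, and let $\tau$ be the first time at which $|W_\tau|=R(t-\tau)$. Then $\chi(0,t)$ is the expectation of $1/|W_\tau|$.

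Choose $t$ uniformly over a period, independently of $W$, and let $\tau_a$ be the first time at which $|W|=a$. If $|W_\tau|>a$, then $\tau_a<\tau$, and therefore $R(t-\tau_a)>a$. But $\tau_a$ is independent of $t$, so $t-\tau_a$ is again uniform modulo the period. Hence

$$\operatorname{Prob}(|W_\tau|>a)\le\operatorname{Prob}(R(t)>a)\quad\text{for every }a>0,$$

and so $\langle\chi(0,t)\rangle\ge\langle1/R\rangle$.

At the centre, (8) reads $n_t=-3\mu\Gamma\chi+4N\sigma\Gamma$. Averaging this and using Jensen's inequality gives

$$\langle V\rangle-V_i\ge v\langle y^{-1/2}\rangle>v\langle y\rangle^{-1/2}.$$

Averaging (9) gives $1-\langle y\rangle=\langle e^{-p/T}\rangle\ge e^{-\langle p\rangle/T}$, that is, $\langle p\rangle\ge-T\ln(1-\langle y\rangle)$. Adding the two estimates yields $U>\mathcal U(\langle y\rangle)$. The claim follows from the convexity of $\mathcal U$. ∎

At the same bias, the pulsating fireball therefore draws less mean current, and less mean power from the supply, than the large stationary one.

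## 5. Conclusions

The three critical voltages $V_3$, $V_6$ and $V_4$ of the scenario in [1] have counterparts derived from the equations. Birth is the fold (3), with the explicit form (7). Extinction is the minimum of (10). Pulsation begins at the Hopf point (15), and it lowers the mean current. The $N^{-1/2}$ onset law, the finite field at onset and the threshold frequency can be tested experimentally in the regimes assumed.

The sheath and the fireball were treated in separate models, and the transient between them was not followed. Result 1 concerns stationary monotone potentials, and stability in Result 3 is linear. We have not determined the direction of the Hopf bifurcation, so the second hysteresis loop reported in [1] remains to be derived, as does the complete detachment of the layer.
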